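\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\ord}{{\rm ord}}

\begin{document}

\title{A correspondence theorem for wildly ramified covers in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic two the simple branch points of a cover of the line are wild, and each of them carries a local invariant in addition to its position. We prove a correspondence theorem for covers with prescribed positions and invariants. In every degree and genus, the covers whose source has ordinary reduction are enumerated by tropical covers with odd edge multiplicities and explicit vertex weights, or equivalently by the powers of a quadratic expression in Virasoro operators. In degree at most seven all covers have ordinary reduction, and we obtain the double Hurwitz numbers of these degrees in all genera. In degree twelve the tropical count is not the whole answer: we construct an additional cover that reduces to a supersingular elliptic curve.
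\end{abstract}
\maketitle

\section{Introduction.}

The correspondence theorems of Mikhalkin \cite{M05} and Nishinou--Siebert \cite{NS06} turn the enumeration of curves in a toric variety into a count of weighted graphs. Tyomkin \cite{T12} gave an algebraic proof based on stacky reductions. It enumerates Mumford curves in characteristic $p$ as long as $p$ divides no edge multiplicity, and leaves small characteristics open.

For the one-dimensional torus the basic enumerative problem is the computation of Hurwitz numbers. Its tropical solution over the complex numbers is due to Cavalieri, Johnson, and Markwig \cite{CJM10}, and is a form of the cut-and-join recursion \cite{GJ97}. By Fulton \cite{F69}, the numbers of simple covers are unchanged when $p$ exceeds the degree. For smaller $p$, a cover may become inseparable when its branch points collide; see \cite{B09}. Using Raynaud's theory of bad reduction \cite{R99}, Bouw--Wewers \cite{BW04} and Bouw--Osserman \cite{BO11} counted certain tame covers with four branch points. Abramovich and Oort \cite{AO01} studied the degenerations of double covers in characteristic two.

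In this paper we treat covers of arbitrary degree and genus in characteristic two. At a simple ramification point lying over $a\ne0,\infty$, a separable map $f\colon C\to\PP^1$ has an expansion
\begin{equation}\label{eq:local}
f=a(1+\alpha z^2+\beta z^3+\dotsb),\qquad \alpha\beta\neq0,
\end{equation}
and $c:=\alpha^3/\beta^2$ does not depend on the parameter $z$. Let $H_g(\mu,\nu)$ be the number of covers of genus $g$ with odd ramification profiles $\mu,\nu$ over $0,\infty$, and with simple ramification of given general invariants $(a_i,c_i)$ elsewhere. Prescribing these invariants amounts to prescribing the discriminant double cover of $f$, just as prescribing the branch points does in characteristic zero.

Our first goal is a correspondence theorem valid in all degrees and genera. Over a non-Archimedean field, let the $|a_i|$ be distinct and the $c_i$ be units with transcendental residues. Theorem~\ref{thm:corr} asserts that the covers whose source has ordinary reduction are counted by tropical covers with odd edge multiplicities and two kinds of vertices: four-valent vertices of weight $2$ or $6$, and two-valent vertices of genus one and weight $(m^2-1)/4$, where $m$ is the multiplicity of the adjacent edges. The resulting number $H_g^{\rm tr}(\mu,\nu)$ is a lower bound for $H_g(\mu,\nu)$.

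Our second goal is to decide when the bound is attained. Theorem~\ref{thm:seven} gives equality in every genus if the degree is at most seven. For instance, the number of simple quintic covers of genus $g=b-4$ is
\begin{equation}\label{eq:quintic}
\frac{34^{b-1}+2\cdot25^{b-1}}{36}-\frac{18^b}{72}-\frac{10^b}{36}+\frac{9^b}{18}+\frac{2^b}{4}-\frac59 .
\end{equation}
On the other hand, Theorem~\ref{thm:twelve} shows that the bound is strict for certain covers of degree twelve and genus one.

The proofs rest on two functions on the skeleton of $C$. The first, $\delta$, measures how close $f$ is to a square. Over the segment joining $0$ and $\infty$ it is the different function of Cohen, Temkin, and Trushin \cite{CTT16}; its relation to exact differential forms appears in the work of Brezner and Temkin \cite{BT20}. The second, $\lambda$, measures how close $f$ is to a fourth power. Expansions over fourth powers were used for another purpose by Sugiyama and Yasuda \cite{SY20}. Our main observation is that $\delta-\lambda/2$ is subharmonic wherever $3\lambda<2\delta$. If the reduction is inseparable, this forces $\delta-\lambda/2$ to be constant on an open part of the skeleton, and such a part contains a non-ordinary component. If the reduction is separable, the cover is glued along tame annuli from covers with one wild point, in the manner of \cite{S97,ABBR15}. We count those directly.

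These results fall short of a complete solution of the Hurwitz problem in characteristic two. In degree at least eight we do not enumerate the covers with non-ordinary reduction, and we do not know whether such covers occur in degrees eight to eleven.

\subsection{Conventions and notation}
\begin{description}
\item[Fields] All ground fields are algebraically closed of characteristic two. $K$ denotes such a field, complete for a non-trivial absolute value, whose residue field is transcendental over $\FF_2$.
\item[Curves] We use the structure theory of Berkovich curves as presented in \cite{ABBR15}. A point $y$ has completed residue field $\CH(y)$. If $y$ is of type 2, then $C_y$ denotes its residue curve, and the branches at $y$ are identified with the closed points of $C_y$. A curve is {\it ordinary} if it has no non-zero regular exact differential form. A curve $C/K$ has {\it ordinary reduction} if all $C_y$ are ordinary.
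\item[Counting] Every object is counted with weight $1/|\Aut|$. The letters $\mu,\nu$ denote partitions of $d$ into odd parts. The number of parts of $\mu$ is $\ell(\mu)$, and $z_\mu:=|\Aut(\mu)|\prod\mu_j$.
\end{description}

\subsection{Plan of the paper.}
Section~\ref{sec:covers} introduces the algebraic and the tropical covers, and computes the vertex weights. Section~\ref{sec:functions} establishes the local properties of $\delta$ and $\lambda$. Section~\ref{sec:max} contains the maximum principle. The correspondence theorems are stated and proved in Section~\ref{sec:corr}.

\section{Simple covers and tropical covers.}\label{sec:covers}

\subsection{Simple covers.}

\begin{definition}
Let $a_1,\dotsc,a_b$ be distinct non-zero scalars, $b\ge1$, and let $c_1,\dotsc,c_b$ be non-zero scalars. A {\it simple cover of type $(\mu,\nu)$ with invariants $(a_i,c_i)$} is a finite separable map $f\colon C\to\PP^1$ from a smooth connected projective curve, such that $f$ has profiles $\mu$ over $0$ and $\nu$ over $\infty$, and its only other ramification points are $x_1,\dotsc,x_b$, where $f$ has the form \eqref{eq:local} with $a=a_i$ and $\alpha^3/\beta^2=c_i$.
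\end{definition}

The form $df/f$ has simple poles over $0$ and $\infty$, double zeros at the $x_i$, and no other zeros or poles. Hence the genus of $C$ satisfies
\begin{equation}\label{eq:RH}
2g-2+\ell(\mu)+\ell(\nu)=2b.
\end{equation}

\begin{lemma}\label{lem:etale}
The number of simple covers with given invariants is finite. It takes the same value $H_g(\mu,\nu)$ for all invariants that are algebraically independent over $\FF_2$, and never exceeds this value.
\end{lemma}
\begin{proof}
The covers with marked points $x_i$ form a separated Deligne--Mumford stack of finite type, so it is enough to show that it is \'etale over the space of invariants. The cotangent complex of $f$ is supported at the ramification points. Therefore a deformation of $f$ is the same as a collection of deformations of its germs at these points. The tame germs over $0$ and $\infty$, with fixed profiles, are rigid. At $x_i$ we deform a power series without linear term, modulo changes of the parameter that fix the origin. This problem is unobstructed. Since $df/dz$ has a double zero, its tangent space has basis $1,z^2$, and it is mapped isomorphically by the differential of $(a,\alpha^3/\beta^2)$.
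\end{proof}

\subsection{Tropical covers.}

\begin{definition}\label{def:trop}
An {\it odd tropical cover} of type $(\mu,\nu)$ is a connected graph $\Theta$ with vertices $v_1,\dotsc,v_b$, a map to $\RR$ that takes $v_i$ to $i$ and is injective on every edge, and odd positive multiplicities $l(e)$ of the edges, such that:
\begin{enumerate}
\item the unbounded edges going to $-\infty$ and to $+\infty$ have multiplicities $\mu$ and $\nu$;
\item at each vertex the {\it signed multiplicities}, equal to $l(e)$ for the edges on the left and to $-l(e)$ for the edges on the right, add up to zero;
\item each vertex has valency four or two.
\end{enumerate}
The {\it weight} $m(v)$ of a four-valent vertex is $6$ if its signed multiplicities are all congruent modulo $4$, and is $2$ otherwise. The weight of a two-valent vertex with edges of multiplicity $m$ is $(m^2-1)/4$. With $g$ determined by \eqref{eq:RH}, set
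$$H_g^{\rm tr}(\mu,\nu):=\sum_\Theta\frac1{|\Aut(\Theta)|}\prod_vm(v)\prod_{e\text{ bounded}}l(e).$$
Automorphisms are allowed to permute the unbounded edges.
\end{definition}

On $\QQ[p_1,p_3,p_5,\dotsc]$, with the product $\langle p_\mu,p_\nu\rangle=z_\mu\delta_{\mu\nu}$, consider the operators $J_{-k}=p_k$ and $J_k=k\,\partial/\partial p_k$ for odd $k>0$. For even $n\neq0$ let $L_n=\frac12\sum_{i+j=n}J_iJ_j$, where $i,j$ are odd. Up to normalization, these are the Virasoro operators of a twisted boson. Set
$$\mathsf H:=2\,(L_{-2}L_2+L_{-6}L_6+L_{-10}L_{10}+\dotsb).$$

\begin{proposition}\label{prop:fock}
$H_g^{\rm tr}(\mu,\nu)$ is the connected part of $\langle p_\mu,\mathsf H^bp_\nu\rangle/(z_\mu z_\nu)$.
\end{proposition}
\begin{proof}
Four odd integers with sum zero are either all congruent modulo $4$, or congruent to $1,1,3,3$. Accordingly, they can be split in three ways or in one way into two pairs with sums congruent to $2$. Moreover, for odd $m$,
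\begin{equation}\label{eq:sum}
\sum_{0<k<m,\ k\equiv m-2\,(4)}2k=\frac{m^2-1}4 .
\end{equation}
Normal ordering therefore gives
$$\mathsf H=\frac1{4!}\sum_{w_1+\dotsb+w_4=0}m(w):\!J_{w_1}J_{w_2}J_{w_3}J_{w_4}\!:+\sum_{m>0}\frac{m^2-1}4J_{-m}J_m,$$
where all indices are odd and $m(w)\in\{2,6\}$ is as in Definition~\ref{def:trop}. Now apply Wick's formula.
\end{proof}

\subsection{Covers with one wild point.}
Let $b=1$, so that $(g,\ell(\mu)+\ell(\nu))$ is $(0,4)$ or $(1,2)$. After scaling $f$, we may take $a_1=1$.

\begin{proposition}\label{prop:vertex}
Let $c$ be transcendental over $\FF_2$, and let $v$ be a vertex as in Definition~\ref{def:trop}. There are exactly $m(v)$ simple covers with invariants $(1,c)$ and with labeled zeros and poles whose orders are the signed multiplicities at $v$. These covers have no non-trivial automorphisms preserving the labels, and their sources are ordinary.
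\end{proposition}
\begin{proof}
{\it Genus zero.} Let $w_1,\dotsc,w_4$ be the orders, and let $\tau$ be a coordinate on $C$ that vanishes at $x_1$. Then $f=\prod(1+z_j\tau)^{w_j}$, where the $z_j$ are distinct and are defined up to an affine transformation. The map is ramified at $\tau=0$ if and only if $\sum z_j=0$. So we may normalize $(z_j)=(t,1,t+1,0)$ with a unique $t\neq0,1$. Expanding, we find
$$\alpha=t^2+t+1+\sum_{w_j\equiv3\,(4)}z_j^2,\qquad\beta=t(t+1).$$
If all $w_j$ are congruent, the sum vanishes and $c=(t^2+t+1)^3/t^2(t+1)^2$. Otherwise we may assume that the sum runs over $j=1,2$, and then $c=t/(t+1)^2$. These functions of $t$ are separable of degrees $6$ and $2$.

{\it Genus one.} A cover is now given by an elliptic curve $E$ and a point $P\neq O$ with $mP=O$. The function $f$ has divisor $m(P)-m(O)$. The form $df/f$ has two simple poles and zeros of even order, hence a single double zero $x_1$. The count does not depend on the ground field or on the transcendental $c$, so we work over $K$ and take $|c|>1$.

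Suppose that $E$ has good reduction. Since $m$ is odd, $P$ and $O$ remain distinct, and the reduction of $df/f$ again has a single double zero. In an integral parameter we get $|\alpha|\le1=|\beta|$, a contradiction. Hence $E=K^*/q^\ZZ$ is a Tate curve. In particular, $E$ is ordinary, and $(E,P)$ has no non-trivial automorphisms.

After replacing $P$ by $-P$ if necessary, we can represent it by $\varepsilon^2\in K^*$, where
$$\varepsilon^{2m}=q^k,\qquad k\text{ odd},\quad 1\le k\le m .$$
For $k<m$ the pair $(q,\varepsilon)$ is uniquely determined by the cover. Write the points of $K^*$ as $\varepsilon\zeta$. The product formula for theta functions gives
$$f=\zeta^{m-k}\prod_{n\ge0}u(q^n\varepsilon)^m\prod_{n\ge1}u(q^n/\varepsilon)^{-m},\qquad
u(s):=\frac{1+s/\zeta}{1+s\zeta}=1+\frac{s(\zeta+\zeta^{-1})}{1+s\zeta}.$$
For $\zeta=1+\tau$ we have $\zeta+\zeta^{-1}=\tau^2+\tau^3+\dotsb$. Thus $x_1$ is the point $\zeta=1$, and
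$$\alpha=\binom{m-k}2+(1+r)\varepsilon+O(\varepsilon^2),\qquad\beta=(1+r)\varepsilon+O(\varepsilon^2)$$
in $\FF_2[r][[\varepsilon]]$, where $r=q/\varepsilon^2$. Here $|r|<1$ if $k<m$, while $r$ is a root of unity different from $1$ if $k=m$. Hence $|\beta|=|\varepsilon|$, and $|c|>1$ if and only if $m-k\equiv2\pmod4$.

Fix such a $k$, and let $e=\gcd(k,m)$. The curve $q^k=\varepsilon^{2m}$ has $e$ branches. Each has a parameter $s$ with $\varepsilon=s^{k/e}$, in which $r$ is a monomial of positive degree. On a branch,
$$1/c=\beta^2/\alpha^3=s^{2k/e}(1+O(s))\in\overline\FF_2[[s]].$$
This series is not a square, because $\alpha=1+s^{k/e}+\dotsb$ and $k/e$ is odd. So its derivative has no zeros in the punctured unit disc, and the series takes every value in the punctured disc at exactly $2k/e$ points. We get $2k$ covers for each $k$, and conclude by \eqref{eq:sum}.
\end{proof}

\section{Two functions on the skeleton.}\label{sec:functions}

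In this section and the next one, $f\colon C\to\PP^1$ is a simple cover over $K$ with
\begin{equation}\label{eq:regime}
|a_1|<\dotsb<|a_b|,\qquad|c_1|=\dotsb=|c_b|=1 .
\end{equation}

Let $\Gamma\subset C^{\rm an}$ be the skeleton of the stable model of $(C,f^{-1}\{0,\infty\})$, including its unbounded edges. For $y\in\Gamma$ set $\kappa(y):=2g(y)-2+val(y)\ge0$, where $g(y)$ is the genus of $C_y$, and is zero at points of type 3. The function $\log|f|$ is affine on each edge. The absolute value of its slope is the {\it multiplicity} of the edge.

An edge of positive multiplicity is called {\it horizontal}, and $\Gamma^h$ denotes the union of the closed horizontal edges. It is the preimage of the skeleton of $\GG_m$. The local degree of $f$ at $y\in\Gamma^h$ is the sum of the multiplicities on either side of $y$.

Let $y_i\in\Gamma$ be the retraction of $x_i$. Since $|f(y_i)|=|a_i|$, a level set of $|f|$ contains at most one of these points. Set $n(y)=1$ if $y$ is one of the $y_i$, and $n(y)=0$ otherwise.

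\begin{definition}
For a point $y\in C^{\rm an}$ of type 2 or 3, set
$$\delta(y):=-\log\inf_{u\in\CH(y)}\frac{|f-u^2|}{|f|},\qquad\lambda(y):=-\log\inf_{u\in\CH(y)}\frac{|f-u^4|}{|f|},$$
$$\psi:=\delta-\lambda/2,\qquad\gamma:=3\lambda-2\delta=4\delta-6\psi .$$
Thus $0\le\lambda\le\delta$. We write $\partial_v$ for the outgoing slope along a branch $v$.
\end{definition}

If $f=\sum f_nz^n$ on an annulus, then on the skeleton of the annulus
\begin{equation}\label{eq:annulus}
e^{-\delta}=\max_{2\nmid n}|f_nz^n|/|f|,\qquad e^{-\lambda}=\max_{4\nmid n}|f_nz^n|/|f| .
\end{equation}
In particular, $\delta$ vanishes on the edges of odd multiplicity and is positive inside the other edges. Likewise, $\lambda$ vanishes on the edges whose multiplicity is not divisible by $4$. All four functions have compact support in $\Gamma$.

\begin{lemma}\label{lem:slopes}
The functions $\delta$ and $\lambda$ are continuous and piecewise affine along paths. Let $y$ be of type 2.
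\begin{enumerate}
\item Let $\omega_y$ be the scaled reduction of $df/f$ to $C_y$. Then $\partial_v\delta=\ord_v\omega_y+1$ for all $v$. If $\delta(y)>0$, then $\omega_y$ is exact, and all slopes of $\delta$ at $y$ are odd.
\item If $\lambda(y)<\delta(y)$, there is a non-zero rational form $\omega_y'$ on $C_y$ such that $\partial_v\lambda=2(\ord_v\omega_y'+1)$ for all $v$. It is exact if $\lambda(y)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a branch $v$, choose $t\in K(C)$ of norm one at $y$ whose reduction is a uniformizer at $v$. Write $f=\sum_{j=0}^3A_j^4t^j$ with $A_j\in K(C)$. The elements $1,t,t^2,t^3$ form an orthogonal basis over the fourth powers, both at $y$ and on a short interval along $v$. At these points
$$e^{-\delta}|f|=|A_1^4t+A_3^4t^3|=|t\,df/dt|,\qquad e^{-\lambda}|f|=\max_{j\ne0}|A_j^4t^j| .$$
This proves the first assertion and the formula for $\partial_v\delta$.

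Assume that $\delta(y)>0$, and put $G=A_0^2+A_2^2t$. Then $f=G^2(1+\varepsilon U)$, where $\varepsilon\in K$, $|\varepsilon|=e^{-\delta(y)}$, $|U(y)|=1$, and $t\,dU/dt=U$. Hence $\omega_y=d\widetilde U$. In characteristic two an exact form has even order at every point, and (1) follows.

If moreover $\lambda(y)<\delta(y)$, then $|\varepsilon U|<e^{-\lambda}$ near $y$ along every branch. There $\lambda$ is twice the function $\delta$ attached to $G$, so (2) follows from (1) applied to $G$.
\end{proof}

A branch $v$ at $y\in\Gamma$ that leaves $\Gamma$ enters an open disc, and $\ord_v\omega_y$ is the number of zeros of $df/f$ in this disc. Since $\deg\omega_y=2g(y)-2$, we get
\begin{equation}\label{eq:balance}
\sum_{v\text{ in }\Gamma}\partial_v\delta=\kappa(y)-2n(y).
\end{equation}

\begin{lemma}\label{lem:flux}
Let $S\subset\Gamma$ be a non-empty connected finite union of points and intervals on which $|f|$ is constant. Assume that $\delta$ has negative slope in every direction in which one can leave $S$. Then $S$ contains one of the $y_i$, and the sum of these slopes is at least $-2$.
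\end{lemma}
\begin{proof}
Add up \eqref{eq:balance} over $y\in S$. The interior slopes cancel, so the sum in question equals $\sum_S(\kappa-2n)$. This sum is negative, while $\kappa\ge0$ and $\sum_Sn\le1$.
\end{proof}

The next lemma is where the condition $|c_i|=1$ enters. Set $W:=\{y\in\Gamma\,|\,\gamma(y)<0\}$. On $W$ we have $\lambda<\delta$.

\begin{lemma}\label{lem:subharm}
\begin{enumerate}
\item $\gamma(y_i)\le0$ for all $i$.
\item If $y\in W$, then the slopes of $\psi$ at $y$ are integers, and $\sum_{v\text{ in }\Gamma}\partial_v\psi\ge0$.
\item If $y\in\Gamma$, $\gamma(y)=0$, and $\delta(y)>0$, then the slopes of $\psi$ at $y$ are even, and $\sum_{v\text{ in }\Gamma}\partial_v\psi\ge-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify the disc at $y_i$ that contains $x_i$ with $\{|z|<1\}$, so that $z(x_i)=0$, and expand $f$ as in \eqref{eq:local}. Since $df$ has no other zeros in the disc, $e^{-\delta(y_i)}=|\beta|$. Hence $e^{-\lambda(y_i)}\ge|\alpha|=|\beta|^{2/3}$, which is (1).

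In (2) and (3) we may assume that $y$ is of type 2. By Lemma~\ref{lem:slopes}, $\partial_v\psi=\ord_v(\omega_y/\omega_y')$, so the sum over all branches is zero. In case (3) both forms are exact, and the slopes are even.

Let $v$ enter a disc. There $f$ is a power series of constant absolute value, and \eqref{eq:annulus} gives $\partial_v\lambda>0$. Thus $\ord_v\omega_y'\ge0$. It follows that $\partial_v\psi\le0$ if the disc contains no $x_i$, and that $\partial_v\psi\le2$ if it contains one. This proves (3).

Finally, let the disc contain $x_i$, and let $\gamma(y)<0$. Then $|\alpha|<e^{-\lambda(y)}$, so the term that computes $\lambda$ near the boundary of the disc is not $\alpha z^2$. Its exponent is congruent to $2$ modulo $4$, hence is at least $6$. Therefore $\ord_v\omega'_y\ge2$ and $\partial_v\psi\le0$, which proves (2).
\end{proof}

\section{The maximum principle.}\label{sec:max}

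Throughout this section we assume that $\Delta:=\max_{\Gamma^h}\delta$ is positive.

\subsection{Plateaus.}

\begin{proposition}\label{prop:plateau}
There is an open subset $\Pi\subset\Gamma$ such that
\begin{itemize}
\item[(p1)] $\Pi$ meets $\Gamma^h$;
\item[(p2)] $\Pi\subset W$, and $\psi$ is a positive constant on $\Pi$;
\item[(p3)] $\delta<\Delta$ on $\Pi$, and $\delta=\Delta$ on the boundary of $\Pi$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\Gamma'\supseteq\Gamma^h$ be the union of the connected components of $\{\delta\le\Delta\}\subset\Gamma$ that meet $\Gamma^h$.

{\it Step 1: the complement of $\Gamma'$.} Let $T$ be a component of $\Gamma\setminus\Gamma'$. Then $|f|$ is constant on $T$, and $\delta$ decreases whenever one leaves $T$. By Lemma~\ref{lem:flux}, $T$ contains some $y_j$. The same lemma, applied to the components of $T\cap\{\delta>h\}$ for general $h$, shows that the slopes of $\delta$ on $T$ are at most $2$ in absolute value. The non-zero slopes are odd, so they are $\pm1$.

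{\it Step 2: the maximum of $\delta$.} Let $y\in\Gamma^h$ satisfy $\delta(y)=\Delta$. There are at least two horizontal branches at $y$, and $\partial_v\delta\le-1$ along each of them. Along the other branches of $\Gamma$ we have $\partial_v\delta\le1$ by Step 1. Hence, by \eqref{eq:balance},
$$2g(y)-2-2n(y)=\sum_{v\text{ in }\Gamma}(\partial_v\delta-1)\le-4 .$$
So $y=y_i$ for some $i$, and equality holds. Thus there are exactly two horizontal branches, both of slope $-1$, and any other branch of $\Gamma$ has slope $1$. Such a branch would enter a component $T$, which would contain a second point $y_j$ in the same level set of $|f|$. Therefore $y$ is two-valent.

{\it Step 3: the maximum of $\psi$.} Let $\Psi$ be the maximum of $\max(\psi,2\delta/3)$ on $\Gamma'$, so that $\Psi\ge2\Delta/3$. Note that $W=\{\psi>2\delta/3\}$, and set
$$M:=\{y\in\Gamma'\cap W\,|\,\psi(y)=\Psi\}.$$
We claim that $M$ is open in $\Gamma'$. By Lemma~\ref{lem:subharm}(2), it suffices to show that $\psi$ increases along no branch of $\Gamma$ at a point of $M$. Such a branch would enter some $T$. Follow it. As long as we move in $T\cap W$ with $\partial\psi\ge1$, we have $\partial\gamma=4\partial\delta-6\partial\psi<0$, so we stay in $W$. At each break point, Lemma~\ref{lem:subharm}(2) supplies a new branch along which $\psi$ increases. There are finitely many break points, so the path returns to $\Gamma'$. It does so with $\psi>\Psi$, a contradiction.

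{\it Step 4: $M$ meets $\Gamma^h$.} If $\Psi>2\Delta/3$, then $M=\Gamma'\cap\{\psi=\Psi\}$ is non-empty and closed. So it is a union of components of $\Gamma'$, and meets $\Gamma^h$.

Let $\Psi=2\Delta/3$, and let $y=y_i$ be as in Step 2. By Lemma~\ref{lem:subharm}(1), $\psi(y)\ge2\Delta/3$. Hence $\psi(y)=\Psi$ and $\gamma(y)=0$. The two slopes of $\psi$ at $y$ are non-positive. By Lemma~\ref{lem:subharm}(3) they are even and their sum is at least $-2$, so one of them vanishes. Along this horizontal branch $\psi=\Psi$ and $\delta$ decreases. Thus the branch lies in $M$.

Now set $\Pi:=M\cap\{\delta<\Delta\}$. It is open in $\Gamma$ and satisfies (p2). The set $M$ contains a horizontal interval, on which $\delta$ is non-constant and is at most $\Delta$. This gives (p1). A limit point of $\Pi$ with $\delta<\Delta$ lies in $\Gamma'$ and has $\psi=\Psi>2\delta/3$, so it belongs to $\Pi$. This gives (p3).
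\end{proof}

\begin{corollary}\label{cor:nonord}
$C$ does not have ordinary reduction.
\end{corollary}
\begin{proof}
We have $\delta\ge\psi>0$ on $\Pi$, so the closure of $\Pi$ is compact. By (p3), the minimum of $\delta$ on it is attained at a point $y\in\Pi$. The slopes of $\delta$ at $y$ along $\Gamma$ are non-negative and odd. Hence $y$ is of type 2, and $\omega_y$ is regular at these branches. It is also regular at the branches leaving $\Gamma$, and it is exact.
\end{proof}

\subsection{The discriminant.}
Let $x$ be the coordinate on $\PP^1$. The sign character of the monodromy of $f$ is unramified at $0$ and $\infty$, since the inertia groups there have odd order. In the notation of \eqref{eq:local}, the element $w=\alpha/(\beta z)$ satisfies $w^2+w=ac/(f-a)+O(1)$. Hence the sign character is given by the Artin--Schreier equation
\begin{equation}\label{eq:disc}
w^2+w=\sum_{i=1}^b\frac{a_ic_i}{x-a_i}.
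\end{equation}
This is the discriminant of $f$ in the sense of Berlekamp \cite{Be76}.

Let $\xi$ be a point of type 3 on the skeleton of $\GG_m$. The elements of $\CH(\xi)$ are Laurent series in $x$ with a unique dominant term. For $y\in f^{-1}(\xi)$, let $\chi_y$ be the sign character of the extension $\CH(y)/\CH(\xi)$. By \eqref{eq:regime}, the right-hand side of \eqref{eq:disc} has norm at most one at $\xi$. Therefore
\begin{equation}\label{eq:product}
\prod_{f(y)=\xi}\chi_y=1 .
\end{equation}
If $|A|>1$ and the dominant term of $A\in\CH(\xi)$ has odd exponent, then the character defined by $w^2+w=A$ is non-trivial and determines $\log|A|$. We call this number its {\it level}.

\begin{lemma}\label{lem:level}
Let $y\in f^{-1}(\xi)$ lie on an edge of multiplicity $l$. If $l$ is odd, then $\chi_y=1$. If $l=2$, then $\chi_y$ has level $2\delta(y)$. If $l=4$ and $y\in\Pi$, then $\chi_y$ has level $-\gamma(y)$.
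\end{lemma}
\begin{proof}
For odd $l$ the extension is cyclic of odd order. Let $l$ be $2$ or $4$, and let $z$ be a coordinate on the annulus. The conjugates of $z$ over $\CH(\xi)$ are $z_j=z(1+T_j)$, where $T_1=0,T_2,\dotsc,T_l$ are the zeros in the open unit disc of
$$f(z(1+T))/f(z)-1=\sum_{j\ge1}B_jT^j.$$
By \eqref{eq:annulus}, $|B_1|=e^{-\delta}$, $|B_j|\le e^{-\delta}$ for odd $j$, and $|B_l|=1$. Set $A:=z_1z_2/(z_1+z_2)^2$. Then $A=w^2+w$ for $w=z_1/(z_1+z_2)$.

If $l=2$, then $A$ defines $\chi_y$, and $|A|=e^{2\delta}$. Since $\delta$ has odd slope, the dominant exponent of $A$ in $x$ is odd.

Let $l=4$ and $y\in\Pi$. Then $|B_2|=e^{-\lambda}$ and $3\lambda<2\delta$. By the Newton polygon, we can number the roots so that $|T_2|=e^{\lambda-\delta}$ is smaller than $|T_3|=|T_4|=e^{-\lambda/2}$. Hence the Galois group preserves the partition $\{z_1,z_2\},\{z_3,z_4\}$, and $u=z_1z_2$ is a coordinate of an intermediate quadratic field $F$. The extension $\CH(y)/F$ is defined by $A$. So $\chi_y$ is the corestriction of this character, and is defined by $A+\sigma A$, where $\sigma$ is the involution of $F/\CH(\xi)$.

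The Weierstrass polynomial of $\sum B_jT^j$ is even modulo $B_1$, so $|T_2+T_3+T_4|\le e^{-\delta}$. Thus
$$|\sigma u/u-1|=|T_2+T_3+T_4+T_3T_4|=e^{-\lambda}.$$
Furthermore, $|A|=e^{2(\delta-\lambda)}$ and $\delta-\lambda$ has odd slope, so the dominant exponent of $A$ in $u$ is odd. It follows that $|A+\sigma A|=|A|e^{-\lambda}=e^{-\gamma}$. On $\Pi$ we have $\partial\gamma=4\partial\delta$. Hence the dominant exponent of $A+\sigma A$ in $x$ is odd.
\end{proof}

\begin{corollary}\label{cor:eight}
The degree of $f$ is at least eight.
\end{corollary}
\begin{proof}
Assume that $d\le7$. A horizontal edge meeting $\Pi$ has multiplicity divisible by $4$, since otherwise $\lambda=0$ on it, and $\psi=\delta$ has odd slope. Let $y$ be a minimum point of $\delta$ on the closure of $\Pi\cap\Gamma^h$. By (p3), $y\in\Pi$. So there is exactly one horizontal branch on each side of $y$, of multiplicity $4$. Along both of them $\delta$ increases, and $-\gamma=6\psi-4\delta$ is positive and decreases.

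The remaining horizontal edges near this level of $|f|$ have total multiplicity at most $3$ on each side. By \eqref{eq:product} and Lemma~\ref{lem:level}, on each side one of them has multiplicity $2$, and $2\delta$ on it agrees with $-\gamma$ on the edge through $y$. Its endpoint $y'$ over $f(y)$ has $\delta(y')>0$, hence local degree $2$. There is room for only one such point, so both edges end at $y'$, and $\partial_v\delta\le-1$ along both. Moreover, $C_{y'}=\PP^1$, and $f$ reduces to the square of a coordinate.

If $y'$ were one of the $y_i$, then in the proof of Lemma~\ref{lem:subharm}(1) we would have $|\alpha|=1$. This would give $|\beta|=1$ and $\delta(y')=0$. So $n(y')=0$, and \eqref{eq:balance} reads $\sum(\partial_v\delta-1)=-2$. Consequently, $\partial_v\delta\ge3$ along some non-horizontal branch $v$ of $\Gamma$ at $y'$.

Since $y'\notin\Pi$, property (p3) shows that $v$ does not lie in $\Pi$. Let $S$ be the component of $\{\delta>\delta(y')\}\setminus\Pi$ that contains $v$. The points of $\Gamma^h$ over $f(y)$ are $y$, $y'$, and possibly a point of local degree one, at which $\delta=0$. None of them lies in $S$, so $|f|$ is constant on $S$. By (p3), $\delta$ decreases whenever one leaves $S$, and it does so with slope at most $-3$ towards $y'$. This contradicts Lemma~\ref{lem:flux}.
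\end{proof}

\section{Correspondence theorems.}\label{sec:corr}

\begin{theorem}[Correspondence Theorem]\label{thm:corr}
Let $\mu,\nu$ be partitions of $d$ into odd parts, let $g$ and $b\ge1$ satisfy \eqref{eq:RH}, and let $a_i,c_i\in K^*$. Assume that
\begin{enumerate}
\item $|a_1|<\dotsb<|a_b|$,
\item each $c_i$ is a unit whose residue is transcendental over $\FF_2$.
\end{enumerate}
Then the number of simple covers of type $(\mu,\nu)$ with invariants $(a_i,c_i)$ whose source has ordinary reduction equals $H^{\rm tr}_g(\mu,\nu)$. In particular, $H_g(\mu,\nu)\ge H_g^{\rm tr}(\mu,\nu)$.
\end{theorem}
\begin{proof}
Let $\Theta$ be an odd tropical cover. For each vertex $v_i$, choose a labeled cover $f_i\colon C_i\to\PP^1$ with invariants $(a_i,c_i)$ as in Proposition~\ref{prop:vertex}. There are $m(v_i)$ choices. The cover $f_i/a_i$ is defined over the algebraic closure of $\FF_2(c_i)$, on which the absolute value is trivial by (2). Hence $C_i$ has good ordinary reduction. Moreover, over each of the discs $|x|<|a_i|$ and $|x|>|a_i|$, the map $f_i$ is a disjoint union of Kummer covers $z\mapsto z^{l(e)}$, one for each edge $e$ on that side of $v_i$.

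A bounded edge $e$ joining $v_i$ to $v_j$, $i<j$, thus gives two Kummer covers of degree $l(e)$ of the annulus $|a_i|<|x|<|a_j|$. There are $l(e)$ isomorphisms between them. Choose one for each $e$, discard from $C_i^{\rm an}$ and $C_j^{\rm an}$ the closed discs lying beyond these annuli, and glue. We obtain a finite cover of the analytic projective line, which is algebraic by GAGA. It is a simple cover with the given invariants. Its residue curves of positive genus are those of the $C_i$, so it has ordinary reduction.

Conversely, let $f$ have ordinary reduction. By Corollary~\ref{cor:nonord}, $\delta=0$ on $\Gamma^h$. So the horizontal edges have odd multiplicities. By Lemma~\ref{lem:flux}, every component of $\Gamma\setminus\Gamma^h$ contains some $y_i$. Hence $\Gamma=\Gamma^h$ away from the levels $|f|=|a_i|$, and there $\kappa=0$ by \eqref{eq:balance}. Set $|a_0|=0$ and $|a_{b+1}|=\infty$. Then the preimage of each annulus $|a_i|<|x|<|a_{i+1}|$ is a disjoint union of annuli. They are mapped with odd degrees, so they are Kummer covers.

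Restrict $f$ to the preimage of $|a_{i-1}|<|x|<|a_{i+1}|$, and extend the Kummer covers at the two ends over $0$ and $\infty$. This gives a cover of $\PP^1$. Its component containing $x_i$ is a simple cover $f_i$ with invariants $(a_i,c_i)$. Its other components are tame and are branched only over $0$ and $\infty$, so they are Kummer covers. Hence $f$ arises from the construction above, and it determines $\Theta$, the $f_i$, and the gluings.

The labeled covers $f_i$ have no non-trivial automorphisms. Therefore there are exactly $\prod m(v)\prod l(e)$ covers equipped with an identification of their graph with $\Theta$, and these have no non-trivial automorphisms either. Dividing by $|\Aut(\Theta)|$ and summing over $\Theta$ proves the first assertion. The second follows from Lemma~\ref{lem:etale}.
\end{proof}

\begin{theorem}\label{thm:seven}
If $d\le7$, then $H_g(\mu,\nu)=H_g^{\rm tr}(\mu,\nu)$ for every $g$. Equivalently, $H_g(\mu,\nu)$ is the connected part of $\langle p_\mu,\mathsf H^bp_\nu\rangle/(z_\mu z_\nu)$.
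\end{theorem}
\begin{proof}
Choose algebraically independent invariants that satisfy the assumptions of Theorem~\ref{thm:corr}. By Corollary~\ref{cor:eight}, every cover has $\delta=0$ on $\Gamma^h$. This is the only property of $f$ used in the converse part of the proof above, so every cover has been counted there.
\end{proof}

\begin{corollary}
$H_g(1^5,1^5)$ is given by \eqref{eq:quintic}.
\end{corollary}
\begin{proof}
In degree at most five, $\mathsf H=2L_{-2}L_2$. The operator $2L_2L_{-2}$ acts on $1,p_1,p_1^2$ by the scalars $1,9,18$. It sends $p_1^3$ to $28p_1^3+6p_3$, and $p_3$ to $3p_1^3+31p_3$, so its eigenvalues in degree three are $34$ and $25$. Since $L_2p_1^d=\binom d2p_1^{d-2}$, the series $Z_d=\langle p_1^d,e^{t\mathsf H}p_1^d\rangle/d!^2$ are
$$Z_1=1,\quad Z_2=\frac{e^t}2,\quad Z_3=\frac{e^{9t}+2}{18},\quad Z_4=\frac{e^{18t}+2}{72},\quad Z_5=\frac{e^{34t}}{1224}+\frac{e^{25t}}{450}+{\rm const}.$$
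The connected part in degree five is $Z_5-Z_4-Z_2Z_3+Z_3+Z_2^2-Z_2+\frac15$. Its coefficient of $t^b/b!$ is \eqref{eq:quintic}.
\end{proof}

\begin{remark}
The first two values of \eqref{eq:quintic} are $592$ and $33088$. In degree four the same computation gives $\frac12(9^{b-1}-1)(2^{b-2}-1)$. This agrees with the trigonal construction: the first factor counts the cubic resolvents, and the second is the number of connected \'etale double covers of an ordinary curve of genus $b-2$.
\end{remark}

The last theorem shows that the condition on the reduction cannot be removed from Theorem~\ref{thm:corr}.

\begin{theorem}\label{thm:twelve}
For $\mu=\nu=(11,1)$ we have $H_1(\mu,\nu)>H_1^{\rm tr}(\mu,\nu)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:corr} and Lemma~\ref{lem:etale}, it suffices to find one cover with supersingular reduction whose invariants satisfy (1) and (2).

Let $0<|h|<1$, and let $E$ be the curve $Y^2+hXY+Y=X^3$. It has good supersingular reduction, and $S=(0,0)$ has order three. Choose $\sigma,\tau$ with $\sigma^2+h\sigma=1/h$ and $\tau^2=\sigma/h$, so that $|\sigma|=|h|^{-1/2}$. On the line $Y=\sigma X+\tau$ the equation of $E$ becomes $(X+1/h)(X^2+h\tau+\sigma)=0$. Thus the line passes through the point of order two, and is tangent to $E$ at a point $R$ that reduces to $O$. Hence
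$$\varphi:=\frac{(Y+\sigma X+\tau)^2}{\tau^2(1+hX)}=\frac{1+h\sigma X^2+hY^2/\sigma}{1+hX}$$
has divisor $4(R)-4(O)$.

Set $P=S+R$ and $Q=-S$. Let $P',Q'$ be their translates by a point of the formal group with parameter $\rho$, where $|\rho|=|h|^{5/4}$. Choose functions $\Phi$ and $\theta$ with divisors
$$3(P)-3(Q)-3(R)+3(O)\qquad\text{and}\qquad(P')-(P)-(Q')+(Q).$$
Then $f=\Phi^4\varphi^3\theta$ has divisor $11(P)+(P')-11(Q)-(Q')$.

The function $z=X-X(P)$ is a coordinate on the residue disc of $P$. Up to a constant factor, $\varphi^3=1+Az+Bz^2+\dotsb$ there, with $|A|=|h|$ and $|B|=|h|^{1/2}$. The remaining odd coefficients have norm at most $|h|$, and the remaining even ones at most $|h|^{1/2}$. The divisor of $\theta$ vanishes modulo $\rho$. So, up to a constant factor, $\theta=(1+\rho'/z)(1+\rho\,\theta_1(z))$, where $\theta_1$ has integral coefficients, $\rho'=z(P')$, and $\rho'/\rho$ is a unit whose residue does not depend on $\rho$.

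Consequently, on the circle $|z|=|h|^{1/8}$ the function $f$ is a fourth power times
$$1+Bz^2+(Az+\rho'/z)+\dotsb .$$
The omitted even terms are smaller than $|Bz^2|=|h|^{3/4}$, and the omitted odd terms are smaller than $|Az|=|\rho'/z|=|h|^{9/8}$. Hence $df$ has a double zero $x_1$ on this circle. Writing $\approx$ for equality of leading terms, and using the parameter $z/z(x_1)-1$, we have at $x_1$
$$z^2\approx\rho'/A,\qquad\alpha\approx Bz^2,\qquad\beta\approx\rho'/z,\qquad c_1\approx B^3\rho'^2/A^4 .$$
In particular, $|c_1|=1$.

The same computation in the residue disc of $Q$ gives a point $x_2$ with $|c_2|=1$. By \eqref{eq:RH} there is no further ramification. Both residues are non-zero multiples of the residue of $\rho^2/h^{5/2}$, so they are transcendental for a suitable $\rho$. Finally, $|f|$ is proportional to $|z|^{12}$ between $x_1$ and the boundary of the first disc, and to $|z|^{-12}$ between $x_2$ and the boundary of the second. Hence $|a_1/a_2|=|h|^3<1$.
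\end{proof}

\end{document}
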